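\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\UU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\sloppy

\title[Non-Brjuno Siegel discs and few critical points]
{Non-Brjuno Siegel discs for functions of exponential type with few critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entire function of finite order with finitely many critical points cannot have a Siegel disc with a non-Brjuno rotation number. We show that this theorem is sharp: such discs occur for functions of exponential type whose critical points form an arbitrarily sparse sequence. In our examples every critical point is attracted to an attracting cycle. In particular, they answer a question of Geyer.
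\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $f$ be a nonlinear entire function with $f(0)=0$ and $f'(0)=\lambda=e^{2\pi i\alpha}$, where the rotation number $\alpha=\alpha(f)$ is irrational. We call $f$ linearizable if the formal series $h_f(w)=w+O(w^2)$ determined by the equation
$$
f(h_f(w))=h_f(\lambda w)
$$
has a positive radius of convergence $r(f)$. In this case $r(f)<\infty$, and $h_f$ maps the disc $D(0,r(f))$ conformally onto the Siegel disc $\Delta_f$. Let $p_n/q_n$ be the convergents of $\alpha$. By the theorems of Siegel \cite{Sie} and Brjuno \cite{Brj}, $f$ is linearizable whenever
\begin{equation}
\sum_n\frac{\log q_{n+1}}{q_n}<\infty.
\label{brj}
\end{equation}

Yoccoz \cite{Yoc} proved that the Brjuno condition \eqref{brj} is necessary for quadratic polynomials, and Douady conjectured that it is necessary for all rational maps of degree at least two. The corresponding question for entire functions is a part of Problem~2.83(a) in \cite{HL}. Douady's conjecture was proved in 2026, for polynomials by Dudko, Luo and Zhang \cite{DLZ}, who used a reduction due to Buff, Ch\'eritat and Roesch, and for rational maps by Geyer \cite{G1}. The latter paper also covers transcendental functions with finitely many singular values. On the other hand, Geyer \cite{G2} showed that every irrational number is the rotation number of a Siegel disc of some entire function without critical points. For non-Brjuno numbers these functions are of infinite order, as follows from the next result.

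\begin{theorem}[{\cite[Theorem 1.2]{G2}}]
Let $f$ be linearizable, and suppose that $\alpha(f)$ does not satisfy \eqref{brj}. Then
\begin{enumerate}
\item $\liminf_{r\to\infty}r^{-1/2}\log\max_{|z|=r}|f(z)|>0$;
\item if $f$ is of finite order, then it has infinitely many critical points.
\end{enumerate}
\label{thG}
\end{theorem}

Geyer asks \cite[Question 12.1]{G2} whether such a function can be of finite order at all. Here we show that it can be of exponential type, and that assertion (2) admits no quantitative improvement.

\begin{theorem}
Let $\omega$ be a nondecreasing unbounded function on $[0,\infty)$, and let $I\subset\mathbb R$ be an open interval. There exist an irrational $\alpha\in I$ with
\begin{equation}
\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}=\infty
\label{cremer}
\end{equation}
and a sequence $(z_j)_{j\ge1}$ with $\sum_j|z_j|^{-1}<\infty$ and
$$
\card\{j:|z_j|\le r\}\le\omega(r)\qquad\text{for all large }r,
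$$
such that the function
\begin{equation}
f(z)=e^{2\pi i\alpha}\int_0^ze^s\prod_{j\ge1}\Bigl(1-\frac s{z_j}\Bigr)\,ds
\label{form}
\end{equation}
is linearizable. Every critical point of $f$ is attracted to an attracting cycle.
\label{main}
\end{theorem}

The function \eqref{form} has exponential type $1$. For functions with so few critical points the growth cannot be lowered to zero exponential type. Indeed, if $f$ is of zero exponential type and has $O(r^{1/3})$ critical points in $D(0,r)$, then its order is at most $1/3$ by Hadamard's theorem, which is excluded by Theorem~\ref{thG}. We do not decide whether functions with many critical points give examples of order in $[1/2,1)$.

Theorem~\ref{main} is obtained by iterating a statement about finite-dimensional families. For $d\ge1$, let $\FF_d$ be the set of the functions
$$
f(z)=\int_0^zP(s)e^s\,ds,\qquad \deg P\le d,\quad P(0)\ne0,
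$$
with the topology given by the coefficients of the polynomial $P$. We say that $f\in\FF_d$ is {\it admissible of degree $d$} if $\deg P=d$, $P(0)=e^{2\pi i\alpha}$ with $\alpha$ of bounded type, and all critical points of $f$ are attracted to attracting cycles.

\begin{theorem}
Let $f$ be admissible of degree $d$, let $N\ge1$, $\beta>0$, and let $\UU$ be a neighborhood of $f$ in $\FF_{d+N}$. Then there exist an admissible function $F\in\UU$ of degree $d+N$ and an irreducible fraction $p/q$, with $q$ as large as we wish, such that
$$
r(F)>e^{-\beta}r(f),\qquad 0<\Bigl|\alpha(F)-\frac pq\Bigr|<e^{-N\beta q/2}.
$$
\label{step}
\end{theorem}

In other words, $N$ new critical points near infinity allow us to insert a term of size at least about $N\beta/2$ into the series \eqref{brj}, while $\log r(f)$ decreases by at most $\beta$.

The proof has two main ingredients. The first is an argument of Phragm\'en--Lindel\"of type in the parameter space. The Siegel disc of an admissible function is unbounded, and a long arc in this disc prevents the new critical points from winding around the origin. This yields a plurisuperharmonic barrier, which forces the first $N$ resonant coefficients at the rotation number $p/q$ to be exponentially small at some parameter. The second ingredient is that exponentially small changes of the normal form can be realized within the family $\FF_{d+N}$. We use them to create $N$ attracting cycles which capture the new critical points.

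Several ideas are borrowed from earlier work. Successive approximation of the rotation number by rationals, with control of the conformal radius, follows Avila, Buff and Ch\'eritat \cite{ABC}. The fact that a degenerate parabolic point causes a smaller loss of the radius is familiar from the work of Buff and Ch\'eritat \cite{BC}. Deducing that a Siegel disc is large from the absence of critical points on its boundary goes back to Herman \cite{Her}, and this is also used in \cite{G2}. Quasiconformal perturbations supported in an attracting basin are due to Shishikura \cite{Shi} and, for entire functions, to Eremenko and Lyubich \cite{EL}. We combine them with the Hermite--Walsh interpolation formula \cite{Wal}.

Section~\ref{s2} collects the known results that we need. The barrier and the resonant coefficients are treated in Section~\ref{s3}, and the perturbations are constructed in Section~\ref{s4}. We prove Theorem~\ref{step} in Section~\ref{s5} and deduce Theorem~\ref{main} in Section~\ref{s6}.

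\subsection*{Notations} We write $D(z,r)$ for an open disc, $\DD=D(0,1)$, and $\widehat\CC=\CC\cup\{\infty\}$. The $n$-th iterate of $f$ is $f^{\circ n}$, and $\Arg$ is the principal value of the argument. Rotation numbers of nearby functions are always represented by nearby real numbers.

\section{Some facts on linearization and on the families $\FF_d$}
\label{s2}

Every $f\in\FF_d$ can be written as $f(z)=a+Q(z)e^z$, where $Q$ is a polynomial and $\deg Q\le d$. The singular values of $f$ are its critical values and its only finite asymptotic value $a$. Over $\CC\setminus\{a\}$, the map $f$ is a branched covering.

Recall that $\alpha$ is of bounded type if and only if $\lambda=e^{2\pi i\alpha}$ satisfies
\begin{equation}
|\lambda^n-1|\ge\gamma/n,\qquad n\ge1,
\label{dio}
\end{equation}
for some $\gamma>0$. We use the following three results.
\smallskip

{\bf (A)} (Siegel's theorem, in the form given by Newton's method; see \cite[Section II.6]{CG}.) For every $\kappa\in(0,1)$ there is $\sigma>0$ with the following property. If $|\lambda|=1$, \eqref{dio} holds, $g(w)=\lambda w+O(w^2)$ is holomorphic in $\DD$, and $|g(w)-\lambda w|\le\sigma\gamma$ in $\DD$, then there is a univalent map $\varphi:D(0,\kappa)\to\DD$ such that $\varphi(w)=w+O(w^2)$ and $g(\varphi(w))=\varphi(\lambda w)$.
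\smallskip

{\bf (B)} (Graczyk and \'Swi\c{a}tek \cite{GS}.) A bounded Siegel disc of an entire function, with rotation number of bounded type, has a critical point on its boundary.
\smallskip

{\bf (C)} (Fatou; see \cite[Section 4.3]{Ber}.) Let $f$ be a nonlinear entire function with finitely many singular values. Every attracting cycle of $f$ attracts a singular value. If all singular values are attracted to attracting cycles, then $f$ has no indifferent cycles.
\smallskip

By (B), the Siegel disc of an admissible function is unbounded.

\begin{lemma} For every $\alpha$ of bounded type there is an admissible function of degree $1$ with rotation number $\alpha$.
\label{Lstart}
\end{lemma}

\begin{proof} By Hadamard's theorem, the function $c\mapsto\lambda(e^c-1-c)-c^2$ has infinitely many zeros. Take a zero $c\ne0$ and put $f(z)=\lambda\int_0^z(1-s/c)e^s\,ds$. Then $c$ is the only critical point of $f$, and $f(c)=\lambda(e^c-1-c)/c=c$.
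\end{proof}

\begin{lemma} Let $\alpha$ be of bounded type. On the set $\{f\in\FF_d:f'(0)=e^{2\pi i\alpha}\}$ the function $r(f)$ is continuous, and $h_f(w)$ is holomorphic in $(f,w)$ for $|w|<r(f)$.
\label{Lcont}
\end{lemma}

\begin{proof} Normalized univalent functions on a disc form a compact family, so $r$ is upper semicontinuous. If $f_1\to f$, then $h_f^{-1}\circ f_1\circ h_f$ tends to the rotation locally uniformly in $D(0,r(f))$. By (A), $r$ is lower semicontinuous. The Taylor coefficients of $h_f$ are polynomials in the coefficients of $P$, and Koebe's estimates give the last assertion.
\end{proof}

\begin{lemma} Let $R\not\equiv0$ be a rational function, and let $W$ be a disc with $0\notin\overline W$. For large $k$ there are holomorphic functions $Z_k$ on $W$ such that $R(Z_k(y))e^{Z_k(y)}=y$ and, uniformly in $W$,
$$
Z_k=2\pi ik+O(\log k),\qquad Z_k'(y)\to1/y,\qquad Z_{k+1}-Z_k\to2\pi i.
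$$
\label{Lroots}
\end{lemma}

\begin{proof} In an upper half-plane free of zeros and poles of $R$, put $\Phi(z)=z+\log R(z)$. By Rouch\'e's theorem, the equation $\Phi(z)=2\pi ik+\log y$ has a unique solution $Z_k(y)$ in $D(2\pi ik,k)$. The asymptotics follow from the relations $\Phi(z)=z+O(\log|z|)$ and $\Phi'(z)\to1$, $z\to\infty$.
\end{proof}

\section{A barrier and the resonant coefficients}
\label{s3}

In this section $f$ is admissible of degree $d$, $\alpha=\alpha(f)$, $\lambda=e^{2\pi i\alpha}$, $N\ge1$ and $D=d+N$. For $t\in\CC^N$ put
$$
f_t(z)=\int_0^zf'(s)\prod_{j=1}^N(1-t_js)\,ds=a_t+Q_t(z)e^z.
$$
We write $h_t$, $r(t)$, $\Delta_t$ for $h_{f_t}$, $r(f_t)$, $\Delta_{f_t}$, and set $B_\delta=D(0,\delta)^N$. If $t_j\ne0$, then $1/t_j$ is a critical point of $f_t$, and so $1/t_j\notin\Delta_t$.

The first lemma says that the discs $\Delta_t$ do not wind around infinity.

\begin{lemma} There exist $R_0>0$, $0<\delta_0<1/(2R_0)$ and a holomorphic function $z_0:B_{\delta_0}\to D(0,R_0)$ with the following properties. For $t\in B_{\delta_0}$ we have $z_0(t)\notin\Delta_t$, and there is a branch
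$$
\xi_t(z)=\log\frac{z-z_0(t)}i,\qquad z\in\Delta_t,
$$
holomorphic in $(t,z)$, which omits the rays
$$
L_k=\{\xi:\re\xi\ge\log R_0,\ \im\xi=2\pi k\},\qquad k\in\mathbb Z\setminus\{0\}.
$$
\label{Lrays}
\end{lemma}

\begin{proof} Put $\Pi=\{z:\im z\ge|a_0|+2\}$ and $A=\pi(D+1)^2$. We consider only those $t$ for which $|a_t-a_0|<1$.

If $\Gamma$ is a curve and $f_t(\Gamma)\subset\Pi$, then the oscillation of $\im z$ on $\Gamma$ is at most $A$. Indeed, otherwise a subarc of $\Gamma$ crosses, and stays in, a closed horizontal strip of height greater than $\pi(D+1)$ whose interior contains no zeros of $Q_t$. Along this subarc $\arg Q_t$ changes by at most $\pi D$. Hence $\arg(f_t-a_t)=\arg Q_t+\im z$ changes by more than $\pi$, which is impossible because $a_t\notin\Pi$.

Lemma~\ref{Lroots} with $R(z)=Q_0(z)/(z-a_0)$ and $y=1$ gives fixed points of $f$ with arbitrarily large imaginary part. Their multipliers $(z-a_0)(1+Q_0'(z)/Q_0(z))$ tend to infinity. Fix such a repelling point $z_*$ with $\im z_*>|a_0|+A+3$. For small $t$ it continues holomorphically to a fixed point $z_0(t)\in D(z_*,1)$ of $f_t$, and $z_0(t)\notin\Delta_t$. Consider the half-strip
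$$
\Sigma=\{z:|\im(z-z_*)|\le A+1,\ \re z\ge-x_0\}\subset\Pi.
$$
We take $x_0>|z_*|+1$ so large that $f_t(z)\notin\Pi$ whenever $t$ is small, $|\im(z-z_*)|\le A+1$ and $\re z<-x_0$. This is possible since $f_t-a_t\to0$ at the left end of the strip, uniformly in $t$.

Let $\Gamma_0(s)=z_0(t)+s$, $s\ge0$. Given a curve $\Gamma_n\subset\Sigma$ going from $z_0(t)$ to $\infty$, let $\Gamma_{n+1}$ be a lift of it under $f_t$ which starts at $z_0(t)$. Such a lift exists because $a_t\notin\Sigma$. It tends to $\infty$, and it lies in $\Sigma$ by the choice of $A$ and $x_0$. Thus the first $n$ iterates of every point of $\Gamma_n$ belong to $\Pi$.

The orbit of a point of $\Delta_t\setminus\{0\}$ is dense in a Jordan curve surrounding the origin. Therefore, every orbit in $\Delta_t$ visits the open set $\CC\setminus\Pi$. It follows that each compact subset of $\Delta_t$ is disjoint from $\Gamma_n$ for large $n$.

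Take $R_0>|z_*|+A+2$. On the simply connected domain $\CC\setminus\Sigma$, let $\ell_t$ be the branch of $\log((z-z_0(t))/i)$ which is real on the ray $z_0(t)+i[R_0,\infty)$. Define $\xi_t$ by the condition $\xi_t(0)=\ell_t(0)$. If $z\in\Delta_t\setminus\Sigma$, join $0$ to $z$ in $\Delta_t$ and return in $\CC\setminus\Sigma$. This loop misses some $\Gamma_n$, so its index with respect to $z_0(t)$ is zero. Hence $\xi_t(z)=\ell_t(z)$. In particular, $\xi_t$ is real at the points of $\Delta_t$ on the ray $z_0(t)+i[R_0,\infty)$, which proves the lemma.
\end{proof}

Put $\HH=\{(t,w):t\in B_{\delta_0},\ |w|<r(t)\}$. By Lemma~\ref{Lcont}, this set is open.

\begin{lemma} For every $\delta\in(0,\delta_0)$ there exist a continuous plurisuperharmonic function $\Psi$ on $\HH$ and a point $(0,w_0)\in\HH$ such that $\Psi(0,w_0)<N+2$, while $\Psi(t,w)=N+2$ for $t\in\partial B_\delta$.
\label{Lbar}
\end{lemma}

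\begin{proof} Define
$$
X_0(t,w)=\frac{h_t(w)-z_0(t)}i,\qquad X_j(t)=\frac{1/t_j-z_0(t)}i,\quad1\le j\le N.
$$
Then $R_0<|X_j|\le\infty$ for $j\ge1$. Consider the open subsets
$$
\Omega_0=\{|X_0|>R_0\},\qquad\Omega_j=\{|X_j|<|X_0|\},\quad1\le j\le N,
$$
of $\HH$. We first verify that, for $0\le j\le N$, the oscillation of $\arg X_j$ along any path in $\Omega_j$ is less than $6\pi$.

Set $\xi^0=\xi_t(0)$ and $\xi^1=\xi_t(h_t(w))$. By Lemma~\ref{Lrays}, along a path in $\Omega_0$ we have
$$
2\pi k_-<\im\xi^1<2\pi k_+
$$
for some nonzero integers $k_\pm$ with $k_+-k_-\le2$. This settles the case $j=0$.

Now let $j\ge1$, and suppose that $\arg X_j$ oscillates by at least $6\pi$ along a path in $\Omega_j\subset\Omega_0$. Then there is a continuous branch $\xi^*$ of $\log X_j$ along this path whose imaginary part takes both values $2\pi k_-$ and $2\pi k_+$. We have $\re\xi^0<\log R_0<\re\xi^*<\re\xi^1$. The arc $J=\xi_t(h_t([0,w]))$ joins $\xi^0$ to $\xi^1$, and it misses $\xi^*$ because $1/t_j\notin\Delta_t$. The quantity
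$$
n=\im\int_J\frac{d\xi}{\xi-\xi^*}-\Arg(\xi^1-\xi^*)+\Arg(\xi^*-\xi^0)
$$
is an odd multiple of $\pi$ and varies continuously, so it is constant along the path. When $\im\xi^*=2\pi k_\pm$, the arc $J$ misses the ray $\xi^*+[0,\infty)\subset L_{k_\pm}$. The integral can then be computed with the branch $\arg(\xi-\xi^*)\in(0,2\pi)$. This gives $n=-\pi$ for $k_-$ and $n=\pi$ for $k_+$, a contradiction.

Consequently, on every component of $\Omega_j$ there is a single-valued branch $\theta_j$ of $\arg X_j$ with $|\theta_j|\le4\pi$. The functions $|X_j|^{\pm1/12}\cos(\theta_j/12)$ are pluriharmonic on $\Omega_j$, and $\cos(\theta_j/12)\ge1/2$.

Let $R>R_0$ be large, and put $\Omega=\{|X_0|>2R\}$. For $1\le j\le N$ set $s_j=(|X_j|/R)^{1/12}$. The function
$$
u_j=\Bigl(4s_j+\frac1{64s_j}\Bigr)\cos\frac{\theta_j}{12}
$$
is positive and pluriharmonic on $\Omega\cap\{|X_j|<2R\}\subset\Omega_j$. We have $u_j\ge2$ for $s_j=1$, and $u_j\le1/2$ for $s_j=1/16$. Hence,
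$$
v_j=\begin{cases}1,&s_j\ge1,\\ \min(1,u_j),&1/16\le s_j\le1,\\ u_j,&s_j\le1/16,\end{cases}
$$
is positive, continuous and plurisuperharmonic on $\Omega$. If $|t_j|=\delta$, then $|X_j|\le\delta^{-1}+R_0$. We fix $R$ so large that at all such points of $\Omega$ we have $s_j\le1/16$ and $v_j\ge1/(128s_j)\ge N+2$. Next, the function
$$
v_0=2(N+2)\Bigl(\frac{3R}{|X_0|}\Bigr)^{1/12}\cos\frac{\theta_0}{12}
$$
is positive and pluriharmonic on $\Omega$, and $v_0\ge N+2$ where $|X_0|\le3R$. Put
$$
\Psi=\min\Bigl(N+2,\ \sum_{j=0}^Nv_j\Bigr)\ \text{ on }\Omega,\qquad\Psi=N+2\ \text{ on }\HH\setminus\Omega.
$$
This function is continuous and plurisuperharmonic on $\HH$, and it equals $N+2$ over $\partial B_\delta$. For $t=0$ we have $v_1=\dots=v_N=1$. Since $\Delta_0$ is unbounded, there is $w_0$ such that $(0,w_0)\in\Omega$ and $v_0(0,w_0)<1$.
\end{proof}

From now on $p/q$ runs through the convergents of $\alpha$. We put $\zeta=e^{2\pi ip/q}$, so that $|\zeta-\lambda|\le2\pi/q^2$, and
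$$
f_{t,q}=(\zeta/\lambda)f_t\in\FF_D.
$$

\begin{lemma} There are germs $H_{t,q}(w)=w+O(w^2)$ and functions $c_{j,q}(t)$, holomorphic in $t$, such that $g_{t,q}=H_{t,q}^{-1}\circ f_{t,q}\circ H_{t,q}$ has the form
\begin{equation}
g_{t,q}(w)=\zeta w\Bigl(1+\sum_{j=1}^{N+1}c_{j,q}(t)w^{jq}\Bigr)+O(w^{(N+2)q+1}),
\label{nf}
\end{equation}
and the following holds for all $\delta>0$ and $\kappa<1$. For large $q$ and $t\in\overline{B_\delta}$, the maps $H_{t,q}$ and $g_{t,q}$ are univalent in $D(0,\kappa r(t))$. The differences $H_{t,q}-h_t$ and $g_{t,q}(w)-\lambda w$ tend to $0$ there as $q\to\infty$, uniformly in $(t,w)$. In particular, for large $q$,
\begin{equation}
|c_{j,q}(t)|\le(\kappa r(t))^{-jq},\qquad1\le j\le N+1,\quad t\in\overline{B_\delta}.
\label{cauchy}
\end{equation}
\label{Lnf}
\end{lemma}

\begin{proof} We make finitely many changes of variable. After each of them we pass to a slightly smaller disc $D(0,\kappa'r(t))$ with $\kappa<\kappa'<1$. All estimates are uniform in $t$, by Lemma~\ref{Lcont}.

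The map $g=h_t^{-1}\circ f_{t,q}\circ h_t$ satisfies $|g(w)-\zeta w|\le Cq^{-2}$. Hence $|g^{\circ k}(w)-\zeta^kw|\le C/q$ for $k\le q$, and
$$
\chi_0=\frac1q\sum_{k=0}^{q-1}\zeta^{-k}g^{\circ k}
$$
differs from the identity by $O(1/q)$. We have $\chi_0\circ g-\zeta\chi_0=\zeta(g^{\circ q}-\id)/q$. Since $\zeta$ is a primitive $q$-th root of unity, $g$ is formally conjugate to $\zeta w+O(w^{q+1})$, and so $g^{\circ q}(w)=w+O(w^{q+1})$. Thus
$$
g_1=\chi_0\circ g\circ\chi_0^{-1}=\zeta w+O(w^{q+1}).
$$

Suppose that $1\le j\le N+1$ and that we have obtained
$$
g_j(w)=\zeta w\Bigl(1+\sum_{l<j}c_{l,q}w^{lq}\Bigr)+\sum_{n>jq}b_nw^n,
$$
uniformly close to the rotation. Put $c_{j,q}=b_{jq+1}/\zeta$ and
$$
\chi_j(w)=w+\sum_{n=jq+2}^{(j+1)q}\frac{b_nw^n}{\zeta-\zeta^n}.
$$
The denominators are at least $4/q$ in modulus. By Cauchy's estimates, $\chi_j-\id$ is exponentially small in a smaller disc. Comparing the coefficients up to the order $(j+1)q$, we see that $g_{j+1}=\chi_j\circ g_j\circ\chi_j^{-1}$ has the same form as $g_j$, with $j+1$ in place of $j$.

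Finally, take $H_{t,q}=h_t\circ\chi_0^{-1}\circ\dots\circ\chi_{N+1}^{-1}$. The Taylor coefficients of all these germs do not depend on $\kappa$ or $\delta$, and they are holomorphic in $t$.
\end{proof}

The main result of this section is that, at a suitable parameter, the first $N$ coefficients are exponentially smaller than \eqref{cauchy} allows. Put
$$
\rho_q(t)=\min_{1\le j\le N}|c_{j,q}(t)|^{-1/(jq)}\in(0,\infty].
$$

\begin{lemma} For every $\delta\in(0,\delta_0)$ we have
$$
\limsup_{q\to\infty}\ \sup_{t\in\overline{B_\delta}}\frac{\rho_q(t)}{r(t)}>1.
$$
\label{Lkey}
\end{lemma}

\begin{proof} Suppose not. By \eqref{cauchy}, $\rho_q/r\to1$ uniformly on $\overline{B_\delta}$. Let $\Psi$ and $w_0$ be given by Lemma~\ref{Lbar}, and put
$$
Y=\bigl\{(t,w)\in\overline{B_\delta}\times\CC:\ c_{j,q}(t)w^{jq}=c_{j,q}(0)w_0^{jq},\ 1\le j\le N\bigr\}.
$$
On $Y$ we have $|w|/\rho_q(t)=|w_0|/\rho_q(0)$. Since $|w_0|<r(0)$, the set $Y$ is a compact subset of $\HH$ for large $q$. Its part over $B_\delta$ is an analytic set given by $N$ equations in $N+1$ variables, so it has no isolated points. By the minimum principle, $\Psi|_Y$ attains its minimum over $\partial B_\delta$. Since $(0,w_0)\in Y$, this contradicts Lemma~\ref{Lbar}.
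\end{proof}

\section{Rational interpolation and exponentially small perturbations}
\label{s4}

In this section $f_*\in\FF_D$ is a function with rotation number of bounded type which has an attracting cycle. Let $\cA$ be the full basin of this cycle, and let $\cA'$ be $\cA$ with the cycle removed. Put $\lambda=f_*'(0)$, $\Delta=\Delta_{f_*}$ and $h(w)=h_{f_*}(r(f_*)w)$, so that $h$ maps $\DD$ onto $\Delta$.

Let $E\subset\cA'$ be a finite union of closed discs, let $E^*=\{1/z:z\in E\}$, and let $\mu$ be the equilibrium measure of $E^*$. The Green function
$$
G_E(z)=\int\log\Bigl|\frac1z-u\Bigr|\,d\mu(u)-\log\capa E^*
$$
is nonnegative, vanishes on $E$, and is harmonic off $E\cup\{0\}$. It is the largest subharmonic function on $\widehat\CC\setminus\{0\}$ which is nonpositive on $E$ and is at most $\log(1/|z|)+O(1)$ near $0$. We refer to \cite{Ran} for the potential theory used below.

\begin{lemma} For every $\ve>0$ there exist $\kappa\in(0,1)$ and a set $E$ as above such that $G_E<\ve$ on $h(\partial D(0,\kappa))$.
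\label{Lgreen}
\end{lemma}

\begin{proof} Let the sets $E_n$ increase to $\cA'$. Then $G_{E_n}$ decrease to a function $G\ge0$ which is subharmonic on $\widehat\CC\setminus\{0\}$ and vanishes on $\cA$. The function
$$
k(w)=G(h(w))+\log|w|
$$
is harmonic and nonnegative in $\DD$, and the convergence is locally uniform in $\Delta\setminus\{0\}$. It suffices to prove that $k=0$.

Let $S$ be the finite set consisting of $0$ and the singular values of $f_*$. On $\CC\setminus S$, let $v(y)$ be the upper regularization of
$$
\sup\{G(z)+G(z'):\ z\ne z',\ f_*(z)=f_*(z')=y\}.
$$
This function is subharmonic, and it is bounded outside any neighborhood of $0$. Since $f_*$ is univalent near the origin, $v(y)\le\log(1/|y|)+O(1)$ near $0$. Thus $v$ extends subharmonically to $\widehat\CC\setminus\{0\}$. It vanishes on $\cA$, because $f_*^{-1}(\cA)=\cA$. Hence $v\le G$, that is,
\begin{equation}
G(z)+G(z')\le G(f_*(z))\qquad\text{if }z\ne z',\ f_*(z)=f_*(z')\notin S.
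\label{push}
\end{equation}

In particular, $k(w)\le k(\lambda w)$. Both sides have the same circular means, so $k$ is invariant under the irrational rotation. Therefore $k$ is a constant $c\ge0$. A domain is non-thin at each of its boundary points \cite[Theorem 3.8.3]{Ran}, so $G=c$ on the boundary of $\Delta$ in $\widehat\CC$.

If $\Delta$ is bounded, then by (B) there is a critical point $z\in\partial\Delta$. Let $\iota\ne\id$ be a local automorphism fixing $z$ with $f_*\circ\iota=f_*$. By \eqref{push}, the subharmonic functions $G+G\circ\iota$ and $G\circ f_*$ satisfy $G+G\circ\iota\le G\circ f_*$ in a punctured neighborhood of $z$, and hence also at $z$. Since $f_*(z)\in\partial\Delta$, we get $2c\le c$.

If $\Delta$ is unbounded, then $c=G(\infty)$. Write $f_*=a+Qe^z$, and apply Lemma~\ref{Lroots} with $R=Q$ and a disc $W$ such that $a+W\subset\cA$. We see that the set $\{|z|:z\in\cA\}$ contains a sequence of intervals of a fixed length whose spacings tend to $2\pi$. Thus it has infinite logarithmic measure near infinity. By \cite[Theorem 5.4.2]{Ran}, $\cA$ is non-thin at $\infty$, and so $G(\infty)=0$.

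In both cases $c=0$.
\end{proof}

\begin{lemma} Let $L\ge1$ be an integer, let $\eta>0$, and let $F_q\in\FF_D$ tend to $f_*$ along a sequence of integers $q\to\infty$. Let $A_q$ be germs with $A_q(0)=0$ such that, for every $\kappa<1$ and large $q$, $A_q$ is holomorphic and $O(e^{-\eta q})$ in $h(D(0,\kappa))$. Then, for large $q$, there are quasiconformal homeomorphisms $\Theta_q$ and $\psi_q$ of $\CC$ which fix $0$, tend to the identity locally uniformly, and have the following properties:
\begin{enumerate}
\item $\Theta_q$ is holomorphic in $\Delta$, and $\Theta_q(z)=z+A_q(z)+O(z^{Lq+1})$ at the origin;
\item $\psi_q\circ F_q\circ\Theta_q\circ\psi_q^{-1}$ belongs to $\FF_D$ and tends to $f_*$ in $\FF_D$;
\item $\psi_q$ is conformal on every open subset of $\Delta$ which is mapped into itself by $F_q\circ\Theta_q$.
\end{enumerate}
If $A_q$ depends continuously on a parameter and the bounds are uniform, then $\Theta_q$ depends continuously on this parameter, and the conclusions hold uniformly.
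\label{Lsur}
\end{lemma}

\begin{proof} By Lemma~\ref{Lgreen}, we can choose $E$ and a curve $\Gamma=h(\partial D(0,\kappa))$ such that $G_E<\eta/(2L)$ on $\Gamma$. Let $m=Lq+1$, and let $T$ be a Fekete polynomial of degree $m$ for $E^*$. The normalized counting measures of its zeros tend weakly to $\mu$. Hence,
\begin{equation}
\frac1m\log|T(1/z)|\to G_E(z)+\log\capa E^*
\label{fek}
\end{equation}
locally uniformly in $\CC\setminus(E\cup\{0\})$. Put
$$
R_q(z)=\frac1{2\pi i}\int_\Gamma\Bigl(1-\frac{T(1/s)}{T(1/z)}\Bigr)\frac{A_q(s)}{s-z}\,ds.
$$
This is a rational function, and it is holomorphic in $\widehat\CC\setminus E$. Since $1/T(1/z)=O(z^m)$, Cauchy's formula gives $R_q(z)=A_q(z)+O(z^m)$.

Fix a smooth function $\chi$ which vanishes near $E$ and equals $1$ near the closure of the complement of a compact set $E'\subset\cA'$. Fix also a bounded open set $O\supset E$ such that $\chi=0$ near $\overline O$. By \eqref{fek}, on $\partial O$ we have
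$$
|R_q|\le Ce^{-\eta q}e^{(\eta/2+o(1))q}\to0.
$$
By the maximum principle, $R_q\to0$ uniformly outside $O$. Therefore,
$$
\Theta_q=\id+\chi R_q
$$
tends to the identity in the $C^1$ norm on $\CC$. For large $q$ it is a diffeomorphism, holomorphic outside $E'$, whose dilatation tends to $1$. This proves (1). The function $R_q$ depends linearly on $A_q|_\Gamma$, which gives the continuous dependence on a parameter.

Put $\widetilde F=F_q\circ\Theta_q$. Then $\widetilde F\to f_*$ locally uniformly. Choose a bounded neighborhood $V\subset\cA\setminus E'$ of the attracting cycle with $f_*(\overline V)\subset V$, and $n_0$ with $f_*^{\circ n_0}(E')\subset V$. For large $q$ the same inclusions hold for $\widetilde F$, so every $\widetilde F$-orbit meets $E'$ at most $n_0$ times. Pull back the standard conformal structure from $V$ by the iterates of $\widetilde F$, and keep the standard structure at the points whose orbits never enter $V$. The resulting structure is $\widetilde F$-invariant, and its dilatation tends to $1$. Let $\psi$ be the straightening map fixing $0$ and $1$. Then $\psi\to\id$, $\psi$ satisfies (3), and $F=\psi\circ\widetilde F\circ\psi^{-1}$ is an entire function which tends to $f_*$ locally uniformly.

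The function $F$ has at most $D$ critical points, counted with multiplicities. A $K$-quasiconformal homeomorphism of $\CC$ is $O(|z|^K)$ at infinity, so the order of $F$ is less than $2$ for large $q$. By Hadamard's theorem, $F'(z)=P(z)e^{\tau z}$ with $\deg P\le D$. By Hurwitz's theorem, the zeros of $P$ tend to those of $f_*'$ or to $\infty$. Since also $P(0)\to\lambda$, we get $P(z)\to f_*'(z)e^{-z}$ coefficientwise, and then $\tau\to1$. It remains to put $\psi_q=\tau\psi$.
\end{proof}

\section{Proof of Theorem \ref{step}}
\label{s5}

We keep the notations of Section~\ref{s3}, assume that $\UU$ is open, and put $M=N+1$, $\nu=e^{2\pi i/M}$.
\smallskip

{\bf Step 1: An almost degenerate parabolic point.} Choose $\delta\in(0,\delta_0)$ so small that, for all $t\in\overline{B_\delta}$, we have $f_t\in\UU$, $r(t)>e^{-\beta/8}r(f)$, and the $d$ critical points of $f$ are attracted under $f_t$ to attracting cycles.

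By Lemma~\ref{Lkey}, there are $\eta_0>0$ and, along a subsequence of $q$, points $t_q\to t_*$ in $\overline{B_\delta}$ such that $\rho_q(t_q)\ge e^{2\eta_0}r(t_q)$. Put
$$
f_*=f_{t_*},\qquad r_*=r(t_*),\qquad F_q=f_{t_q,q},\qquad H_q(w)=H_{t_q,q}(r_*w),
$$
and let $h:\DD\to\Delta$ be as in Section~\ref{s4}. Then $F_q\to f_*$. By Lemma~\ref{Lnf}, $H_q\to h$ locally uniformly in $\DD$, and $g_q=H_q^{-1}\circ F_q\circ H_q$ has the form
$$
g_q(w)=\zeta w\Bigl(1+\sum_{j=1}^Mc_jw^{jq}\Bigr)+O(w^{(M+1)q+1}),
$$
where, for large $q$,
$$
|c_j|\le e^{-\eta_0q},\quad1\le j\le N,\qquad\qquad|c_M|\le e^{o(q)}.
$$
\smallskip

{\bf Step 2: The unfolding.} Put $c=c_M$ if $|c_M|\ge e^{-\beta q/4}$, and $c=e^{-\beta q/4}$ otherwise. Let
\begin{equation}
\ve=|c|e^{-M\beta q/2},
\label{eps}
\end{equation}
and let $b$ be one of the $M$ solutions of the equation $cb^M=-\ve$, to be chosen later. Thus $|b|=e^{-\beta q/2}$. For $|x|\le2$ set
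$$
U=\frac{w^q}b,\qquad S_x(U)=1-(U-x)^M,
$$
and consider the polynomial
$$
v_x(w)=\zeta w\Bigl(\ve S_x(U)-\sum_{j=1}^Mc_jw^{jq}\Bigr).
$$
Its coefficient at $w^{Mq+1}$ is $\zeta(c-c_M)$. Each of the other coefficients is at most $e^{-\eta_0q}+C|cb|$ in modulus. Hence $|v_x|\le e^{-\eta q}$ in $\DD$ for some $\eta>0$ and all large $q$.

We apply Lemma~\ref{Lsur} with $L=M+1$ to
$$
A_q=H_q\circ g_q^{-1}\circ(g_q+v_x)\circ H_q^{-1}-\id.
$$
We obtain maps $\widetilde F_x=F_q\circ\Theta_q$ which depend continuously on $x$ and tend to $f_*$ locally uniformly. They are conjugate, by homeomorphisms $\psi_x$, to functions $F^x\in\UU$. Here and below $q$ is large, and all estimates are uniform in $x$ and in the choice of $b$.

The map $\widetilde g_x=H_q^{-1}\circ\widetilde F_x\circ H_q$ is holomorphic and uniformly bounded in each disc $D(0,\kappa)$, $\kappa<1$, and the same is true of the polynomial $\zeta w(1+\ve S_x(U))$. Their difference vanishes to the order $(M+1)q+1$ at the origin. By Schwarz's lemma, it is at most
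$$
C|w|\,\kappa^{-(M+1)q}|bU|^{M+1}.
$$
We have $|b|^{M+1}=\ve|b/c|\le\ve e^{-\beta q/4}$. Taking $\kappa$ such that $\kappa^{-(M+1)}<e^{\beta/8}$, we obtain
\begin{equation}
\widetilde g_x(w)=\zeta w\bigl(1+\ve S_x(U)+o(\ve)\,|U|\bigr),\qquad|U|\le4,\quad q\to\infty.
\label{model}
\end{equation}

For $0\le s\le s_0$ put
$$
x(s)=-\Bigl(1-\frac{e^{i\ve s}-1}\ve\Bigr)^{1/M}=-1+O(s).
$$
Then
\begin{equation}
\widetilde g_{x(s)}'(0)=\zeta e^{i\ve s}.
\label{mult}
\end{equation}
Let $\mathcal X$ be the connected set $[-1,0]\cup\{x(s):0\le s\le s_0\}$. We fix $s_0\in(0,1)$, depending only on $M$, so small that $|x|\le2$ on $\mathcal X$ and that $\re(1+x\nu^{-k})$ is bounded below on $\mathcal X$ by a positive constant for $1\le k\le N$.
\medskip

{\bf Step 3: Attracting cycles.} The zeros of $S_x$ are $U_k=x+\nu^k$, $0\le k\le N$. We consider the pairs $(k,x)$ such that
\begin{equation}
1\le k\le N,\ x\in\mathcal X,\qquad\text{or}\qquad k=0,\ x\in(-1,0].
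\label{pairs}
\end{equation}
For these pairs, $U_k\ne0$ and $\re(\nu^{-k}U_k)\ge c_0|U_k|$ with some $c_0=c_0(M)>0$. For a small $\varrho=\varrho(M)>0$ put
$$
T_k(x)=H_q\bigl(\{w:|U-U_k|<\varrho|U_k|\}\bigr).
$$
For a fixed $x$, these are pairwise disjoint subsets of $\Delta$.

\begin{claim} Under condition \eqref{pairs}, $\widetilde F_x$ maps the closure of $T_k(x)$ into $T_k(x)$. Consequently, every orbit in $T_k(x)$ tends to an attracting cycle contained in $T_k(x)$.
\label{Ctrap}
\end{claim}

\begin{proof} Let $|U-U_k|\le\varrho|U_k|$, and put $U'=\widetilde g_x(w)^q/b$. We have
$$
S_x(U)=-M\nu^{-k}(U-U_k)(1+O(\varrho)).
$$
Since $q\ve\to0$, relation \eqref{model} gives $U'=U+q\ve US_x(U)+o(q\ve)|U_k|^2$. Therefore,
$$
U'-U_k=(U-U_k)\bigl(1-q\ve M\nu^{-k}U_k(1+O(\varrho))\bigr)+o(q\ve)|U_k|^2.
$$
If $\varrho$ is small and $q$ is large, then
$$
|U'-U_k|\le\varrho|U_k|\Bigl(1-\frac{c_0}2q\ve|U_k|\Bigr)+o(q\ve)|U_k|^2<\varrho|U_k|.
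$$
The set $T_k(x)$ consists of $q$ Jordan domains, and each of them is mapped holomorphically into a compact subset of one of them. The second assertion now follows from Schwarz's lemma.
\end{proof}
\medskip

{\bf Step 4: The new critical points are captured.} The singular values of $F^x$ are the $\psi_x$-images of the singular values of $F_q$, and the latter do not depend on $x$. We call $F_q(z)$ an old critical value if $f'(z)=0$. The other critical values of $F_q$ are called new, and there are at most $N$ of them. Let $a$ be the asymptotic value of $F_q$.

By the choice of $\delta$ and the convergence $\widetilde F_x\to f_*$, the $\widetilde F_x$-orbits of the old critical values enter small trapping neighborhoods of attracting cycles of $f_*$, and tend to attracting cycles there. These neighborhoods are disjoint from $\Delta$.

We say that $T_k(x)$ captures a point if the $\widetilde F_x$-orbit of this point enters $T_k(x)$. By Claim~\ref{Ctrap} and (C), applied to $F^x$, each set $T_k(x)$ captures either $a$ or a new critical value.

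For $x=0$ there are $N+1$ such sets. Hence there are exactly $N$ new critical values, they differ from $a$, and each $T_k(0)$ captures exactly one of these $N+1$ points. Replacing $b$ by $b\nu^k$ does not change $\widetilde F_0$ and permutes the sets $T_k(0)$ cyclically. We choose $b$ so that $a$ is captured by $T_0(0)$.

\begin{claim} For every $x\in\mathcal X$, all new critical values are captured by the sets $T_1(x),\dots,T_N(x)$.
\label{Ccap}
\end{claim}

\begin{proof} Let $\mathcal X_1$ be the set of those $x\in\mathcal X$ for which the assertion holds. Let $\mathcal X_2$ be the set of those $x\in\mathcal X$ for which $a$ is captured by one of $T_1(x),\dots,T_N(x)$. Both sets are open in $\mathcal X$, and $0\in\mathcal X_1$. If $x\notin\mathcal X_2$, then $T_1(x),\dots,T_N(x)$ capture $N$ different new critical values, and so $x\in\mathcal X_1$.

Suppose that $x\in\mathcal X_1\cap\mathcal X_2$. If $x\in(-1,0]$, then $T_0(x)$ captures no singular value, which is impossible. If $x=x(s)$, then the origin is an indifferent fixed point of $\widetilde F_x$ by \eqref{mult}. It is indifferent for $F^x$ as well, because attracting and repelling fixed points are preserved by topological conjugacies. At the same time all singular values of $F^x$ are attracted to attracting cycles, which contradicts (C).

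Thus $\mathcal X_1$ and $\mathcal X_2$ are disjoint. Since $\mathcal X$ is connected, $\mathcal X_1=\mathcal X$.
\end{proof}
\medskip

{\bf Step 5: The rotation number and the radius.} Choose integers $p'$ and $q'$ with $p'q-pq'=1$ and $0<q'\le q$. For a positive integer $k$ put
$$
\vartheta=k+\frac{\sqrt5-1}2,\qquad\alpha'=\frac{p\vartheta+p'}{q\vartheta+q'}=\frac pq+\frac1{q(q\vartheta+q')}.
$$
Since $q^2\ve\to0$, we can choose $k$ so that
\begin{equation}
\alpha'-\frac pq=\frac{\ve s}{2\pi}\qquad\text{with }s_0/2\le s\le s_0.
\label{alpha}
\end{equation}
Let $n\ge1$, let $m$ be the integer nearest to $n\alpha'$, and put $l=np-mq$, $l'=np'-mq'$. Then $(l,l')\ne(0,0)$ and $|l|\le2qn$. We have $|l\vartheta+l'|\ge1/(3|l|)$ if $l\ne0$, and $|l\vartheta+l'|\ge1$ if $l=0$. Hence,
$$
|n\alpha'-m|=\frac{|l\vartheta+l'|}{q\vartheta+q'}\ge\frac1{6n}\Bigl(\alpha'-\frac pq\Bigr).
$$
Thus $\lambda'=e^{2\pi i\alpha'}$ satisfies \eqref{dio} with $\gamma=s_0\ve/20$.

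Take $x=x(s)$ and $F=F^x$. By \eqref{mult}, $\widetilde g_x'(0)=\lambda'$. In the disc $D(0,e^{-2\beta/3})$ we have $|U|\le e^{-\beta q/6}$, and \eqref{model} gives
$$
|\widetilde g_x(w)-\lambda'w|\le C\ve|U|=o(\gamma).
$$
By (A), for large $q$ there is a univalent map $\varphi(w)=w+O(w^2)$ from $D(0,e^{-3\beta/4})$ into $D(0,e^{-2\beta/3})$ which conjugates the rotation to $\widetilde g_x$.

By Lemma~\ref{Lsur}(3), $\psi_x$ is conformal on the image of $H_q\circ\varphi$. By Koebe's theorem this image contains a fixed neighborhood of $0$, and so $\psi_x'(0)\to1$. The univalent map $\psi_x\circ H_q\circ\varphi$ conjugates the rotation to $F$. Hence $\alpha(F)=\alpha'$, and for large $q$,
$$
r(F)\ge(1-o(1))\,e^{-3\beta/4}r_*>e^{-\beta}r(f).
$$
By Step~4, the function $F\in\UU$ has $d+N$ critical points, and all of them are attracted to attracting cycles. Thus $F$ is admissible of degree $d+N$. Finally, by \eqref{eps} and \eqref{alpha},
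$$
0<\alpha'-\frac pq<\ve\le e^{-M\beta q/2+o(q)}<e^{-N\beta q/2}
$$
for large $q$. Theorem~\ref{step} is proved. \qed

\section{Proof of Theorem \ref{main}}
\label{s6}

Put $\beta_k=2^{-k}$, $N_k=2^{k+1}k$, $d_0=1$ and $d_k=d_{k-1}+N_k$ for $k\ge1$. Choose an increasing sequence $(R_k)$ such that
$$
\omega(R_k)\ge d_k,\qquad\sum_k\frac{N_k}{R_k}<\infty.
$$
By Lemma~\ref{Lstart}, there is an admissible function $f_0$ of degree $1$ with $\alpha(f_0)\in I$. Applying Theorem~\ref{step} repeatedly, we obtain admissible functions $f_k$ of degree $d_k$ and irreducible fractions $m_k/n_k$, with $n_k\to\infty$, such that
$$
r(f_k)>e^{-\beta_k}r(f_{k-1}),\qquad0<\Bigl|\alpha(f_k)-\frac{m_k}{n_k}\Bigr|<e^{-kn_k}.
$$

At the $k$-th step, $f_k$ can be taken arbitrarily close to $f_{k-1}$ in $\FF_{d_k}$. Then $d_{k-1}$ of its critical points are close to those of $f_{k-1}$, and the remaining $N_k$ are close to infinity. The property that a given critical point is attracted to an attracting cycle is stable under small locally uniform perturbations. Therefore, choosing the neighborhoods small enough one after another, we can ensure the following.
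\begin{enumerate}
\item The numbers $\alpha(f_k)$ converge to some $\alpha\in I$, and
\begin{equation}
0<\Bigl|\alpha-\frac{m_k}{n_k}\Bigr|<e^{-kn_k},\qquad k\ge1.
\label{lim}
\end{equation}
\item The $N_k$ critical points created at the $k$-th step have moduli greater than $R_k+1$. Every critical point converges, and its total displacement is less than $1$.
\item The functions $f_k$ converge locally uniformly to an entire function $f$. The limits $z_j$ of the critical points are attracted under $f$ to attracting cycles.
\end{enumerate}

By (2) and the choice of $R_k$, we have $\sum_j|z_j|^{-1}<\infty$, and $f$ is given by \eqref{form}. If $R_k\le r<R_{k+1}$, then
$$
\card\{j:|z_j|\le r\}\le d_k\le\omega(r).
$$

By \eqref{lim}, $\alpha$ is irrational, and $m_k/n_k$ is a convergent of $\alpha$ for large $k$. If $n_k'$ is the denominator of the next convergent, then $1/(2n_kn_k')<e^{-kn_k}$. This gives \eqref{cremer}.

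Finally, all the functions $h_{f_k}$ are univalent in $D(0,r(f_0)/e)$. A subsequence converges there to a function $h(w)=w+O(w^2)$, and in the limit we get $f(h(w))=h(e^{2\pi i\alpha}w)$. Thus $f$ is linearizable. \qed

\begin{thebibliography}{99}

\bibitem{ABC} A.~Avila, X.~Buff, A.~Ch\'eritat, {\it Siegel disks with smooth boundaries}, Acta Math. {\bf 193} (2004), 1--30.

\bibitem{Ber} W.~Bergweiler, {\it Iteration of meromorphic functions}, Bull. Amer. Math. Soc. {\bf 29} (1993), 151--188.

\bibitem{Brj} A.~D.~Brjuno, {\it Analytic form of differential equations}, Trans. Moscow Math. Soc. {\bf 25} (1971), 131--288.

\bibitem{BC} X.~Buff, A.~Ch\'eritat, {\it A new proof of a conjecture of Yoccoz}, Ann. Inst. Fourier {\bf 61} (2011), 319--350.

\bibitem{CG} L.~Carleson, T.~W.~Gamelin, {\it Complex Dynamics}, Springer, New York, 1993.

\bibitem{DLZ} Dudko, Luo, Zhang, {\it Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

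\bibitem{EL} A.~Eremenko, M.~Lyubich, {\it Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier {\bf 42} (1992), 989--1020.

\bibitem{G1} L.~Geyer, {\it Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type}, arXiv:2612.29380.

\bibitem{G2} L.~Geyer, {\it Rotation numbers of Siegel disks and the growth of entire functions}, arXiv:2612.41412.

\bibitem{GS} J.~Graczyk, G.~\'Swi\c{a}tek, {\it Siegel disks with critical points in their boundaries}, Duke Math. J. {\bf 119} (2003), 189--196.

\bibitem{HL} W.~K.~Hayman, E.~F.~Lingham, {\it Research Problems in Function Theory}, Springer, Cham, 2019.

\bibitem{Her} M.~Herman, {\it Are there critical points on the boundaries of singular domains?}, Comm. Math. Phys. {\bf 99} (1985), 593--612.

\bibitem{Ran} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

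\bibitem{Shi} M.~Shishikura, {\it On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 1--29.

\bibitem{Sie} C.~L.~Siegel, {\it Iteration of analytic functions}, Ann. of Math. {\bf 43} (1942), 607--612.

\bibitem{Wal} J.~L.~Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. {\bf 20}, 1935.

\bibitem{Yoc} J.-C.~Yoccoz, {\it Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque {\bf 231} (1995), 3--88.

\end{thebibliography}

\end{document}
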